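\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=20mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gh}{\mathrm{GH}}
\DeclareMathOperator{\dis}{dis}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\title{A short proof that the Gromov--Hausdorff cloud\\ of a normed space is contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short self-contained proof of Mikhailov's theorem that a real or
complex normed space, complete or not, is a strong deformation retract of its
Gromov--Hausdorff cloud. The proof rests on convexity and Tychonoff's theorem.
It needs no stability theorem for approximate isometries.
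\end{abstract}

\section{Introduction}

The \emph{cloud} $[X]$ of a metric space $X$ is formed by the spaces at finite
Gromov--Hausdorff distance from $X$. Two spaces count as the same point of
$[X]$ when the distance between them is zero. M.~Gromov asserted that all
clouds are complete and contractible \cite[p.~78]{Gromov}. The name and the
proof of completeness are due to S.~A.~Bogatyy and A.~A.~Tuzhilin \cite{BT}.
Contractibility fails in general: I.~N.~Mikhailov, A.~V.~Naianzin and
B.~A.~Nesterov found a cloud with the homotopy type of a circle \cite{MNN}.

When $X$ is a normed space, the obvious candidate for a contraction replaces
$Y$ by $\lambda Y$, the same set with its metric multiplied by $\lambda$. But
the path $\lambda\mapsto\lambda Y$ is discontinuous already for $Y=\Z^n$
\cite{lattice}. Mikhailov \cite{M} overcame this and proved the following
theorem, of which we give a simpler proof.

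\begin{theorem}\label{thm:main}
Let $X$ be a real or complex normed space. Then the point $X$ is a strong
deformation retract of $[X]$.
\end{theorem}

More precisely, we construct $\Phi:[X]\times[0,1]\to[X]$ with $\Phi(Y,0)=Y$ and
$\Phi(Y,1)=\Phi(X,t)=X$ that obeys the same estimate as the contraction in
\cite{M}:
\begin{equation}\label{eq:main}
 d_{\gh}\bigl(\Phi(Z,t),\Phi(Y,s)\bigr)
 \le10\,d_{\gh}(Z,Y)+12\,d_{\gh}(Y,X)\,|t-s|.
\end{equation}

The proof in \cite{M} takes limits of distance functions along a class of
ultrafilters defined through the linear structure of $X$. It uses Rademacher's
theorem to produce enough of these ultrafilters. To carry them to the other
spaces of the cloud, it uses the \v Semrl--V\"ais\"al\"a theorem \cite{SV}, a
strong form of the solution of the Hyers--Ulam problem. We use a purely metric
condition instead. A limit $h$ of distance functions is \emph{two-sided} if
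$h+g$ is bounded for some such limit $g$. This condition survives any bounded
change of the metric. On a normed space $h$ and $g$ are convex, so it forces
$h$ to be affine. Both theorems then become unnecessary. We also need neither
completions nor ambient Banach spaces, and the contraction has two steps
rather than three.

The plan of deforming $Y$ to a convex set and then rescaling comes from
\cite{M}. So do the sliding along segments in Step~1 and the use of a distant
point with small weight in Step~2. Limits of distance functions are known as
horofunctions or metric functionals \cite{Karlsson}. C.~Walsh showed that on a
normed space they include the extreme points of the dual ball, and deduced the
Mazur--Ulam theorem \cite[Sections~3 and~4]{Walsh}. We need a weaker existence
statement, which we prove directly. Adding two opposite horofunctions is
familiar from the Cheeger--Gromoll splitting theorem \cite{CG}, and
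interpolating metrics along a correspondence is the standard construction of
Gromov--Hausdorff geodesics \cite{INT,CM}.

\section{Preliminaries}

\subsection*{Metric conventions}
We regard $X$ as a real normed space. A \emph{space} is a nonempty set with a
pseudometric. A \emph{correspondence} between $Y$ and $Z$ is a subset
$Q\subset Y\times Z$ that projects onto each factor. Its distortion $\dis Q$ is
the supremum of $|d_Y(y,y')-d_Z(z,z')|$ over $(y,z),(y',z')\in Q$, and
$d_{\gh}(Y,Z)=\frac12\inf_Q\dis Q$. A space is at distance zero from its metric
quotient, so allowing pseudometrics does not change the cloud. If every point
of $Y$ is within $\varepsilon$ of a subset $A$, then
$d_{\gh}(A,Y)\le\varepsilon$. Continuity on a cloud is meant in the
$\varepsilon$--$\delta$ sense.

\subsection*{Two-sided functions}
For a space $(Y,d)$, let $H(Y)$ be the closure of
$\{d(z,\cdot)+c:z\in Y,\ c\in\R\}$ in $\R^Y$ under pointwise convergence. Its
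elements are $1$-Lipschitz. The \emph{two-sided functions} are the elements of
\[
 L(Y)=\{h\in H(Y): h+g\text{ is bounded for some }g\in H(Y)\}.
\]
Let $P(Y)$ be the convex set of finitely supported probability measures on $Y$.
We identify $y\in Y$ with the unit mass at $y$. A map $h$ from $Y$ to a real
vector space extends affinely to $P(Y)$ by $h(\mu)=\sum_y\mu(\{y\})h(y)$. We
equip $P(Y)$ with the pseudometric
\[
 \rho(\mu,\nu)=\sup_{h\in L(Y)}|h(\mu)-h(\nu)|,
\]
where $\sup\varnothing=0$. It is finite because every $h$ is $1$-Lipschitz.
Note that $\rho(\mu,\nu)$ is a seminorm of $\mu-\nu$.

\subsection*{Passing to a common set}
Call a distance-preserving surjection $\pi:S\to Y$ a \emph{duplication}. For
such $\pi$, the map $h\mapsto h\circ\pi$ is a homeomorphism of $\R^Y$ onto a
closed subspace of $\R^S$, and it takes the distance functions of $Y$ onto
those of $S$. Hence it takes $H(Y)$ onto $H(S)$ and $L(Y)$ onto $L(S)$. The
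pushforward $\pi_*:P(S)\to P(Y)$ is therefore a duplication too.

A correspondence $Q$ between $Y$ and $Z$ carries two pseudometrics $d$ and
$d'$, pulled back from the factors. The projections $(Q,d)\to Y$ and
$(Q,d')\to Z$ are duplications, and $\sup|d-d'|=\dis Q$. So, up to duplication,
we only have to compare two pseudometrics on one set.

\section{Two-sided functions on a normed space}

\begin{lemma}\label{lem:normed}
If $\mu,\nu\in P(X)$ have barycenters $\bar\mu,\bar\nu\in X$, then
$\rho(\mu,\nu)=\|\bar\mu-\bar\nu\|$.
\end{lemma}
\begin{proof}
All functions in $H(X)$ are convex. If $h,g\in H(X)$ and $h+g$ is bounded, then
$h+g$ is constant, being a bounded convex function on a vector space. So $h$ is
also concave, and hence affine. Thus
$|h(\mu)-h(\nu)|=|h(\bar\mu)-h(\bar\nu)|\le\|\bar\mu-\bar\nu\|$ for every
$h\in L(X)$.

For the reverse inequality, put $v=\bar\mu-\bar\nu$. The set $H(X)$ is
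invariant under $h\mapsto h(a\pm\cdot)+c$ for $a\in X$ and $c\in\R$. In
particular, a linear $h\in H(X)$ is two-sided, since $-h=h(-\,\cdot)\in H(X)$.
So it suffices to find a linear $h\in H(X)$ with $h(v)=\|v\|$.

The set $H_0=\{h\in H(X):h(0)=0\}$ is closed in
$\prod_{x\in X}[-\|x\|,\|x\|]$, so it is compact by Tychonoff's theorem. For
$h\in H_0$ and $u\in X$, let $h^u\in H_0$ be a cluster point of the sequence
$h(\cdot+nu)-h(nu)$. The increments $h(x+(n+1)u)-h(x+nu)$ are bounded, and they
are nondecreasing in $n$ by convexity. They therefore converge to the limit of
their averages, which is $\lim_n h(x+nu)/n$. As $|h(x+nu)-h(nu)|\le\|x\|$, we
get
\[
 h^u(x+u)-h^u(x)=\lim_{n\to\infty}h(nu)/n\qquad\text{for all }x\in X.
\]
Thus $h^u$ has constant increment along $u$. If $h$ already has constant
increment along a vector $w$, then $h^u$ has the same constant increment along
$w$.

Start from $h=\|\cdot\|$ and apply this operation with $v,u_1,\dots,u_k$ in
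turn. The result has increment $\|v\|$ along $v$ and constant increment along
each $u_i$. Hence any finitely many of the closed sets
\[
 \{h\in H_0: h(v)=\|v\|\text{ and }h(x+u)=h(x)+h(u)\text{ for all }x\in X\},
 \qquad u\in X,
\]
have a common point. By compactness they all have a common point $h$. This
function is additive and continuous, hence linear.
\end{proof}

\section{Two-sided functions on the cloud}

\begin{lemma}\label{lem:stable}
Let $d,d'$ be pseudometrics on a set $S$, and let $\rho,\rho'$ be the
associated pseudometrics on $P(S)$. If $|d-d'|\le\delta<\infty$, then
$|\rho-\rho'|\le2\delta$.
\end{lemma}
\begin{proof}
The set $H(S,d')+[-\delta,\delta]^S$ is closed in $\R^S$, being the sum of a
closed set and a compact set. It contains every function $d(z,\cdot)+c$, so it
contains $H(S,d)$. Given $h,g\in H(S,d)$ with bounded sum, we can thus choose
$h',g'\in H(S,d')$ uniformly within $\delta$ of them. Then $h'+g'$ is bounded,
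so $h'\in L(S,d')$ and $|h(\mu)-h(\nu)|\le\rho'(\mu,\nu)+2\delta$. Hence
$\rho\le\rho'+2\delta$, and the lemma follows by symmetry.
\end{proof}

\paragraph{Comparison with $X$.}
Let $Y\in[X]$ and $D>2d_{\gh}(Y,X)$. After a duplication, which replaces $Y$ by
a correspondence between $Y$ and $X$, there is a \emph{surjection} $f:Y\to X$
that changes distances by at most $D$. Take $d'(y,z)=\|f(y)-f(z)\|$. Then
$f:(Y,d')\to X$ is a duplication, so $\rho'(\mu,\nu)=\|f(\mu)-f(\nu)\|$ by
Lemma~\ref{lem:normed}. Lemma~\ref{lem:stable} now gives
\begin{equation}\label{eq:compare}
 \bigl|\rho(\mu,\nu)-\|f(\mu)-f(\nu)\|\bigr|\le2D\qquad(\mu,\nu\in P(Y)).
\end{equation}
In particular, $|d-\rho|\le3D$ on $Y$, and $\rho(y,\mu)\le2D$ for any $y$ with
$f(y)=f(\mu)$. These bounds descend to the original space $Y$. Letting
$D\downarrow2d_{\gh}(Y,X)$, we obtain
\begin{equation}\label{eq:near}
 \sup_{y,z\in Y}|d(y,z)-\rho(y,z)|\le6\,d_{\gh}(Y,X),\qquad
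 \sup_{\mu\in P(Y)}\,\inf_{y\in Y}\rho(y,\mu)\le r_Y:=4\,d_{\gh}(Y,X).
\end{equation}

\section{The two steps of the contraction}

Throughout this section $Y,Z\in[X]$ and $s,t\in[0,1]$.

\subsection*{Step 1. Deform $Y$ to $P(Y)$}

Let $F_t(Y)$ be the set
$R_Y=\{(y,\mu)\in Y\times P(Y):\rho(y,\mu)\le r_Y\}$ with the pseudometric
\[
 d_t\bigl((y,\mu),(z,\nu)\bigr)=(1-t)\,d(y,z)+t\,\rho(\mu,\nu).
\]
We claim that $F_0(Y)=Y$ and $F_1(Y)=P(Y)$ as points of the cloud, and that
\begin{equation}\label{eq:F}
 d_{\gh}(F_t(Y),F_t(Z))\le10\,d_{\gh}(Y,Z),\qquad
 d_{\gh}(F_t(Y),F_s(Y))\le7\,d_{\gh}(Y,X)\,|t-s|.
\end{equation}
\begin{proof}
Since $\rho$ comes from a seminorm, sliding $\mu$ along the segment towards $y$
shows that, for $\eta\ge0$,
\begin{equation}\label{eq:slide}
 \text{if }\rho(y,\mu)\le r_Y+\eta,\text{ then }(y,\nu)\in R_Y
 \text{ for some }\nu\text{ with }\rho(\mu,\nu)\le\eta.
\end{equation}
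The set $R_Y$ projects onto $Y$, because it contains each pair $(y,y)$. Its
projection to $P(Y)$ is dense by \eqref{eq:near} and \eqref{eq:slide}. This
identifies $F_0(Y)$ and $F_1(Y)$. For $(y,\mu),(z,\nu)\in R_Y$, the first bound
in \eqref{eq:near} gives
\[
 |d(y,z)-\rho(\mu,\nu)|\le6\,d_{\gh}(Y,X)+2r_Y=14\,d_{\gh}(Y,X).
\]
The identity correspondence on $R_Y$ then yields the second estimate.

For the first, note that a duplication $\pi:S\to Y$ induces a duplication
$\pi\times\pi_*:F_t(S)\to F_t(Y)$. So for any $\delta>2d_{\gh}(Y,Z)$ we may
assume that $Y=(S,d)$ and $Z=(S,d')$ with $|d-d'|\le\delta$. Then
$|r_Y-r_Z|\le2\delta$. By Lemma~\ref{lem:stable} we have
$|\rho-\rho'|\le2\delta$, and so $|d_t-d'_t|\le2\delta$ on all of
$S\times P(S)$.

If $p=(y,\mu)\in R_Y$, then $\rho'(y,\mu)\le r_Z+4\delta$. By
\eqref{eq:slide}, some $q\in R_Z$ has $d'_t(p,q)\le4\delta$. Likewise, each
$q\in R_Z$ has $d_t(p,q)\le4\delta$ for some $p\in R_Y$. Taking $m=p$ or $m=q$,
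we see that
\[
 \{(p,q)\in R_Y\times R_Z:\ d_t(p,m)+d'_t(m,q)\le4\delta
   \text{ for some }m\in S\times P(S)\}
\]
is a correspondence. For two of its pairs $(p_i,q_i)$ with intermediate points
$m_i$, the triangle inequality gives
\[
 |d_t(p_1,p_2)-d'_t(q_1,q_2)|
 \le8\delta+|d_t(m_1,m_2)-d'_t(m_1,m_2)|\le10\delta.
\]
Hence $d_{\gh}(F_t(Y),F_t(Z))\le5\delta$. Let $\delta\downarrow2d_{\gh}(Y,Z)$.
\end{proof}

\subsection*{Step 2. Rescale $P(Y)$ to $X$}

Put $K_t(Y)=(P(Y),(1-t)\rho)$ for $t<1$, and $K_1(Y)=X$. We claim that
\begin{equation}\label{eq:K}
 d_{\gh}(K_t(Y),K_t(Z))\le2\,d_{\gh}(Y,Z),\qquad
 d_{\gh}(K_t(Y),K_s(Y))\le4\,d_{\gh}(Y,X)\,|t-s|.
\end{equation}
\begin{proof}
The first estimate follows from Lemma~\ref{lem:stable} after passing to a
common set. For the second, take any $D>2d_{\gh}(Y,X)$ and, after a
duplication, a surjection $f$ as in \eqref{eq:compare}. It suffices to show
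that $d_{\gh}(K_t(Y),K_s(Y))\le2D(t-s)$ for $s<t$. Dividing both pseudometrics
by $1-s$ replaces $(s,t)$ by $(0,\frac{t-s}{1-s})$, because every rescaling of
$X$ is isometric to $X$. So we may assume that $s=0$. The case $t=1$ then
follows from \eqref{eq:compare}.

Let $t<1$ and fix $o\in Y$. The homothety $\mu\mapsto to+(1-t)\mu$ embeds
$K_t(Y)$ isometrically in $P(Y)$. Take $\mu\in P(Y)$ and $0<\varepsilon<1-t$.
Since $f(Y)=X$, there is $y\in Y$ for which the measure
$\sigma=(to+\varepsilon y)/(t+\varepsilon)$ satisfies $f(\sigma)=f(\mu)$. The
measure
\[
 \nu=to+\varepsilon y+(1-t-\varepsilon)\mu=\mu+(t+\varepsilon)(\sigma-\mu)
\]
lies in the image of the homothety. By \eqref{eq:compare},
$\rho(\nu,\mu)=(t+\varepsilon)\rho(\sigma,\mu)\le2D(t+\varepsilon)$. Letting
$\varepsilon\downarrow0$ gives $d_{\gh}(K_t(Y),P(Y))\le2Dt$.
\end{proof}

\paragraph{Joining the two steps.}
Since $F_1(Y)=P(Y)=K_0(Y)$ in the cloud, we can define
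\[
 \Phi(Y,t)=
 \begin{cases}
  F_{3t/2}(Y),&0\le t\le\tfrac23,\\
  K_{3t-2}(Y),&\tfrac23\le t\le1.
 \end{cases}
\]
Then $\Phi(Y,0)=Y$ and $\Phi(Y,1)=X$. By \eqref{eq:F} and \eqref{eq:K}, the map
$\Phi$ is $10$-Lipschitz in $Y$. In $t$ it is Lipschitz with constant
$\max\{\frac32\cdot7,\,3\cdot4\}\,d_{\gh}(Y,X)=12\,d_{\gh}(Y,X)$. This proves
\eqref{eq:main}. That estimate shows that $\Phi$ respects zero distance, takes
values in $[X]$, and is jointly continuous. With $Z=Y=X$ and $s=0$ it gives
$\Phi(X,t)=X$. Theorem~\ref{thm:main} is proved.\qed

\paragraph{Example.}
Let $X=\R$ and $Y=\Z$, so that $d_{\gh}(Y,X)=\frac12$ and $r_Y=2$. The
two-sided functions on $\Z$ are $n\mapsto\pm n+c$. Hence the barycenter map
$P(\Z)\to\R$ is a duplication. Up to duplication, $F_t(\Z)$ is the set
$\{(n,x)\in\Z\times\R:|x-n|\le2\}$ with the distance $(1-t)|n-n'|+t|x-x'|$.
Each integer grows into a segment, and the segments merge into a line at $t=1$.

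\end{document}
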